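\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sd}{\widehat\delta}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\uin}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Elliptical width and majorization]
{Elliptical Width Controls Every Unitarily Invariant Norm
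of a Positive Block Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A60, 15A42, 47A12, 47B35}

\keywords{Positive block matrix, partial trace, majorization,
elliptical width, unitarily invariant norm, Hankel operator}

\begin{document}

\begin{abstract}
Let
\[
M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}
\]
be a positive semidefinite matrix with square blocks. Bourin and Mhanna
bounded every unitarily invariant norm of \(M\) by that of
\(A+B+\omega I\), where \(\omega\) is the width of the numerical range
of \(X\). For the operator norm, work of Bourin and Lee and of Sababheh
shows that the optimal correction is the smaller elliptical width
\(\delta_2(X)\).

We prove that, for every unitarily invariant norm,
\[
\uin{M}\leq\uin{A+B+\sd(X)I},
\qquad
\sd(X)=\min_{b,c\in\C}\norm{X+bX^*+cI},
\]
and that \(\sd(X)=\delta_2(X\oplus X)\). The correction is optimal for
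every normal \(X\), for every \(X\) of the form \(Z\oplus Z\), and
whenever a minimizing matrix \(X+bX^*+cI\) has a simple largest singular
value. For arbitrary \(X\), the largest possible defect in the Ky Fan
\(k\)-norm is exactly \(k\sd(X)\) once the block is repeated \(2k\)
times. In particular, the indiameter and radius bounds of Bourin and Lee
hold for all unitarily invariant norms. The proof rests on a Hankel
operator of rank at most \(k\) attached to the leading \(k\)
eigenvectors. It also gives an eigenvalue inequality for Hermitian block
matrices and a sharp estimate for any number of blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let \(A,B,X\in M_n(\C)\), \(n\geq2\), and suppose that
\begin{equation}\label{eq:M}
M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}
\end{equation}
is positive semidefinite. We then call \(M\) a \emph{positive completion}
of \(X\). If \(X\) is Hermitian, the eigenvalues of \(M\) are majorized
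by those of the partial trace \(A+B\). This is a case of a theorem of
Hiroshima \cite{Hiroshima}; see also \cite{BLL}. For general \(X\) the
majorization fails, and the problem is to determine from \(X\) by how
much it can fail.

We write \(\ip{x}{y}=x^*y\) and list the eigenvalues of a Hermitian
matrix as \(\lambda_1\geq\lambda_2\geq\cdots\). The symbols
\(\norm{\cdot}\), \(\norm{\cdot}_1\) and \(\norm{\cdot}_2\) stand for the
operator, trace and Hilbert--Schmidt norms. The Ky Fan norm
\(\norm{\cdot}_{(k)}\) is the sum of the \(k\) largest singular values.
An arbitrary unitarily invariant norm is denoted by \(\uin{\cdot}\), and
matrices of different sizes are compared by padding with zeros. Standard
facts on these norms can be found in \cite{Bhatia}.

Three measures of the thickness of the numerical range \(W(X)\) enter the
problem. The \emph{width} \(\omega(X)\) is that of the narrowest strip
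containing \(W(X)\). The \emph{indiameter} \(\delta(X)\) is the maximal
diameter of a disk inside \(W(X)\). The \emph{elliptical width} is
\[
\delta_2(X)=\sup_{\dim S=2}\delta(X_S),
\]
where \(X_S\) is the compression of \(X\) to the subspace \(S\). They
satisfy \(\delta_2(X)\leq\delta(X)\leq\omega(X)\).

Bourin and Mhanna \cite{BM} showed that every positive completion
satisfies
\begin{equation}\label{eq:BM}
\uin{M}\leq\uin{A+B+\omega(X)I}.
\end{equation}
For the operator norm, Bourin and Lee \cite{BL} improved this to
\begin{equation}\label{eq:BL}
\norm{M}\leq\norm{A+B}+\delta_2(X).
\end{equation}
Sababheh \cite{Sababheh} then proved that \eqref{eq:BL} is optimal for
each \(X\), and deduced a conjecture of Bourin and Lee. The proof of
\eqref{eq:BL} compresses the blocks to the plane spanned by the two
halves of a leading eigenvector. For a sum of \(k\geq2\) eigenvalues the
corresponding subspace has dimension up to \(2k\), and the elliptical
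range theorem is no longer available. As far as we know, \eqref{eq:BM}
has remained the best estimate of its kind for general unitarily
invariant norms, and it was not known whether even \(\delta(X)\) could
replace \(\omega(X)\).

The purpose of this paper is to carry the sharp theory from the largest
eigenvalue to the full majorization. We define the \emph{stable
elliptical width} by
\begin{equation}\label{eq:sd}
\sd(X)=\min_{b,c\in\C}\norm{X+bX^*+cI}.
\end{equation}
This is the distance from \(X\) to \(\Span\{I,X^*\}\), so it is the value
of a convex minimization in two complex variables. The name is justified
by the relations
\begin{equation}\label{eq:intro-chain}
\delta_2(X)\leq\sd(X)=\delta_2(X\oplus X)\leq\delta(X).
\end{equation}
Our main theorem states that every positive completion of \(X\) satisfies
\begin{equation}\label{eq:intro-main}
\uin{M}\leq\uin{A+B+\sd(X)I}
\end{equation}
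for all unitarily invariant norms. It follows from an inequality in which
positivity plays no role: if \(M\) in \eqref{eq:M} is Hermitian and
\(1\leq k\leq n\), then
\begin{equation}\label{eq:intro-herm}
\sum_{j=1}^k\bigl(\lambda_j(M)+\lambda_{2n+1-j}(M)\bigr)
\leq\sum_{j=1}^k\lambda_j(A+B)+k\,\sd(X).
\end{equation}

To describe the optimality of \eqref{eq:intro-main}, introduce the Ky Fan
defects
\[
\Phi_{(k)}(X)=\sup\left\{\norm{M}_{(k)}-\norm{A+B}_{(k)}\right\},
\qquad 1\leq k\leq n,
\]
the supremum being taken over the positive completions of \(X\). Writing
\(X^{\oplus r}\) for the direct sum of \(r\) copies of \(X\), we obtain,
for every \(X\), the exact formula
\begin{equation}\label{eq:intro-exact}
\Phi_{(k)}(X^{\oplus r})=k\,\sd(X),\qquad r\geq2k.
\end{equation}
Thus \(\sd\) is the smallest valid correction that, like \(\omega\) and
\(\delta\), is unchanged when the block is repeated. For many blocks,
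including all normal ones, \(\sd(X)=\delta_2(X)\). In these cases
\eqref{eq:intro-main} is optimal for \(X\) itself.

The argument begins as in \cite{BLL,BM}, by rotating the block
decomposition. The rotations are indexed by the points \(z\) of the unit
circle, and a single well-chosen \(z\) gives \eqref{eq:BM}. We use all
the rotations together. If the columns of \(\binom UV\) are \(k\) leading
eigenvectors of \(M\), the error at \(z\) is expressed through the
projection \(Q(z)\) onto the range of \(U+zV\). Averaging against a
Poisson kernel in \(z^2\) turns this error into a pairing of
\(X+bX^*+cI\) with the odd Fourier coefficients of \(Q\). These
coefficients are the diagonal blocks of a Hankel matrix of rank at most
\(k\) and norm at most \(1/2\), and \eqref{eq:intro-herm} follows.

Section 2 contains the Hankel estimate and the averaging identity. The
main theorem is proved in Section 3, and \eqref{eq:intro-chain} in
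Section 4. Section 5 establishes \eqref{eq:intro-exact} and determines
the optimal correction for normal blocks. Section 6 applies the method to
more than two blocks. The case in which optimality remains undecided is
stated in Section 7.

\section{Matrix pencils and Hankel estimates}

Let \(\mu\) be the normalized arc length on the unit circle \(\T\). The
Fourier coefficients of a vector or matrix function \(f\) on \(\T\) are
\(\widehat f(l)=\int\bar z^{\,l}f(z)\,d\mu(z)\). For an injective matrix
\(F\), put \(F^\dagger=(F^*F)^{-1}F^*\), so that \(FF^\dagger\) is the
orthogonal projection onto the range of \(F\).

By Kronecker's theorem, a Hankel operator with a rational symbol has
finite rank \cite{Peller}. Bounding a rational function by the trace norm
of its Hankel operator is a familiar device in systems theory
\cite{Glover}. We need the following precise statement, which we prove
directly. Part (ii) is used only in Section 6.

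\begin{lemma}\label{lem:hankel}
Let \(U,V\) be \(n\times k\) matrices such that \(F(z)=U+zV\) is
injective for every \(z\in\T\). Put \(Q(z)=F(z)F(z)^\dagger\), and
consider the block matrix
\[
H=\bigl[\widehat Q(i+j+1)\bigr]_{i,j\geq0}
\]
as an operator on \(\ell^2(\C^n)\). Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\operatorname{rank}H\leq k\) and \(\norm H\leq1/2\);
\item the number
\(\kappa=\int z\tr\bigl(F(z)^\dagger V\bigr)\,d\mu(z)\) lies in
\([0,k]\), and
\[
\norm H_1\leq\sqrt{\kappa(k-\kappa)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On \(L^2(\T;\C^n)\), let \(P_+\) be the orthogonal projection onto the
functions whose Fourier coefficients of negative index vanish, and let
\(P_-=I-P_+\). We also write \(Q\) for multiplication by \(Q(z)\).
Relative to the decompositions
\[
\operatorname{ran}P_-=\bigoplus_{j\geq0}\bar z^{\,j+1}\C^n,
\qquad
\operatorname{ran}P_+=\bigoplus_{i\geq0}z^i\C^n,
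\]
the operator \(P_+QP_-\) has matrix \(H\). Since \(Q\) is an orthogonal
projection and
\[
P_+QP_-=P_+\bigl(Q-\tfrac12I\bigr)P_-,
\]
we get \(\norm H\leq1/2\).

The map \(g\mapsto Fg\) from \(L^2(\T;\C^k)\) to \(L^2(\T;\C^n)\) is
bounded below, and its range \(\mathcal R\) is the range of \(Q\).
Consider the closed subspaces
\begin{align*}
\mathcal R_+&=\{Fg:\widehat g(l)=0\text{ for }l\leq-1\},\\
\mathcal R_-&=\{Fg:\widehat g(l)=0\text{ for }l\geq-1\}.
\end{align*}
Because \(F\) is a polynomial of degree at most one,
\(\mathcal R_\pm\subset\operatorname{ran}P_\pm\). In particular, these
subspaces are orthogonal. Their sum is
\(\{Fg:\widehat g(-1)=0\}\), which has codimension \(k\) in
\(\mathcal R\). Hence there is an orthogonal decomposition
\[
\mathcal R=\mathcal R_+\oplus\mathcal R_-\oplus\mathcal G,
\qquad \dim\mathcal G=k.
\]
Let \(\Pi\) be the orthogonal projection onto \(\mathcal G\). The
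projections onto \(\mathcal R_+\) and \(\mathcal R_-\) contribute nothing
to \(P_+QP_-\), so
\begin{equation}\label{eq:factor}
P_+QP_-=P_+\Pi P_-.
\end{equation}
This completes the proof of (i).

Put \(\kappa'=\tr(\Pi P_+\Pi)\in[0,k]\). By \eqref{eq:factor},
\[
\norm H_1\leq\norm{P_+\Pi}_2\norm{\Pi P_-}_2=\sqrt{\kappa'(k-\kappa')}.
\]
It remains to check that \(\kappa'=\kappa\). With \(e_1,\dots,e_k\) the
standard basis of \(\C^k\), define elements of \(\mathcal R\) by
\[
f_l=\bar zFe_l,\qquad g_l=\bar zF(F^*F)^{-1}e_l.
\]
For every \(g\in L^2(\T;\C^k)\), we have
\(\ip{g_l}{Fg}=e_l^*\widehat g(-1)\). Therefore \(g_l\in\mathcal G\), and
\((g_l)\) and \((\Pi f_l)\) are dual bases of \(\mathcal G\). Moreover,
\(P_+(f_l-\Pi f_l)\) lies in \(\mathcal R_+\) and so is orthogonal to
\(g_l\). Since \(P_+f_l=Ve_l\), we conclude that
\[
\kappa'=\sum_{l=1}^k\ip{g_l}{P_+\Pi f_l}
=\sum_{l=1}^k\ip{g_l}{Ve_l}=\kappa.\qedhere
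\]
\end{proof}

For \(|b|<1\), define
\[
w_b(z)=\frac{1-|b|^2}{|1-b\bar z^2|^2},\qquad z\in\T.
\]
This is a Poisson kernel evaluated at \(z^2\). Thus \(w_b\) is positive
and even, and \(\int w_b\,d\mu=1\).

\begin{lemma}\label{lem:average}
Let \(Q:\T\to M_n(\C)\) be continuous, with Hermitian values and constant
trace. Let \(X\in M_n(\C)\), \(|b|<1\), \(c\in\C\), and
\(Y=X+bX^*+cI\). Then
\[
\re\int\bar z\tr\bigl(XQ(z)\bigr)\,w_b(z)\,d\mu(z)
=\re\sum_{j\geq0}b^j\tr\bigl(Y\widehat Q(2j+1)\bigr).
\]
\end{lemma}

\begin{proof}
Set
\[
h(z)=\frac{\bar z}{1-b\bar z^2}=\sum_{j\geq0}b^j\bar z^{\,2j+1}.
\]
The right-hand side equals \(\re\int h\tr(YQ)\,d\mu\). The term \(cI\)
does not contribute, because \(\tr Q\) is constant and
\(\int h\,d\mu=0\). Since \(\tr(X^*Q)=\overline{\tr(XQ)}\), what remains
is
\[
\re\int\bigl(h+\bar b\,\bar h\bigr)\tr(XQ)\,d\mu.
\]
Finally, on \(\T\),
\[
h+\bar b\,\bar h
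=\frac{\bar z(1-\bar bz^2)+\bar bz(1-b\bar z^2)}{|1-b\bar z^2|^2}
=\bar z\,w_b(z).\qedhere
\]
\end{proof}

\section{The majorization theorem}

We first prove an estimate that retains all the singular values of
\(X+bX^*+cI\).

\begin{theorem}[Hermitian block inequality]\label{thm:herm}
Let \(M\) be a Hermitian matrix of the form \eqref{eq:M}. Let \(|b|<1\)
and \(c\in\C\), and put
\[
Y=X+bX^*+cI,\qquad Y_b=Y\oplus bY\oplus b^2Y\oplus\cdots.
\]
Then, for \(1\leq k\leq n\),
\begin{equation}\label{eq:herm}
\sum_{j=1}^k\bigl(\lambda_j(M)+\lambda_{2n+1-j}(M)\bigr)
\leq\sum_{j=1}^k\lambda_j(A+B)+\norm{Y_b}_{(k)}.
\end{equation}
\end{theorem}

\begin{proof}
Write
\[
\nu=\sum_{j=1}^k\lambda_{2n+1-j}(M),\qquad
\sigma=\sum_{j=1}^k\lambda_j(A+B).
\]
By Ky Fan's maximum principle, it suffices to prove that
\begin{equation}\label{eq:goal}
\tr(\Psi^*M\Psi)+\nu\leq\sigma+\norm{Y_b}_{(k)}
\end{equation}
for every isometry \(\Psi=\binom UV:\C^k\to\C^n\oplus\C^n\).

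We may assume that \(F(z)=U+zV\) is injective for all \(z\in\T\). Indeed,
after a small perturbation \(U\) is injective. Some \(k\times k\) minor
of \(U+zV\) is then a nonzero polynomial, so \(U+zrV\) is injective on
\(\T\) for all but finitely many \(r>0\). Take such an \(r\) near \(1\),
and multiply \(\binom U{rV}\) on the right by
\((U^*U+r^2V^*V)^{-1/2}\). This gives an isometry near \(\Psi\) with the
required property, and \eqref{eq:goal} is preserved under limits.

Let \(Q(z)\) and \(H\) be as in Lemma \ref{lem:hankel}, and put
\[
J(z)=\begin{pmatrix}I\\\bar zI\end{pmatrix},\qquad z\in\T.
\]
Then
\begin{equation}\label{eq:J}
J(z)^*\Psi=F(z),\qquad J(z)^*MJ(z)=A+B+\bar zX+zX^*.
\end{equation}
The matrices \(J(z)/\sqrt2\) and \(J(-z)/\sqrt2\) are isometries whose
ranges are orthogonal complements in \(\C^{2n}\). Consequently,
\[
T(z)=\tfrac12J(z)Q(z)J(z)^*+\tfrac12J(-z)Q(-z)J(-z)^*
\]
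is an orthogonal projection of rank \(2k\). Since \(QF=F\), the first
identity in \eqref{eq:J} gives
\[
T(z)\Psi=\tfrac12\bigl(J(z)J(z)^*+J(-z)J(-z)^*\bigr)\Psi=\Psi.
\]
Hence \(T(z)-\Psi\Psi^*\) is an orthogonal projection of rank \(k\), and
therefore
\[
\tr\bigl(M(T(z)-\Psi\Psi^*)\bigr)\geq\nu.
\]

Put \(\varphi(z)=\re\bigl(\bar z\tr(XQ(z))\bigr)\). By the second
identity in \eqref{eq:J}, and because \(Q(\pm z)\) are projections of
rank \(k\),
\begin{align*}
\tr(\Psi^*M\Psi)+\nu
&\leq\tr\bigl(MT(z)\bigr)\\
&=\tfrac12\tr\bigl((A+B)(Q(z)+Q(-z))\bigr)+\varphi(z)+\varphi(-z)\\
&\leq\sigma+\varphi(z)+\varphi(-z).
\end{align*}
This holds for every \(z\in\T\). Integrating against the even probability
density \(w_b\) and applying Lemma \ref{lem:average}, we obtain
\begin{equation}\label{eq:averaged}
\tr(\Psi^*M\Psi)+\nu
\leq\sigma+2\re\sum_{j\geq0}b^j\tr\bigl(Y\widehat Q(2j+1)\bigr).
\end{equation}

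The \(j\)-th diagonal block of \(H\) is \(\widehat Q(2j+1)\), so the
series in \eqref{eq:averaged} equals \(\tr(Y_bH)\). By Lemma
\ref{lem:hankel}(i), there are orthonormal systems \((\xi_l)\) and
\((\eta_l)\) in \(\ell^2(\C^n)\) such that
\[
H=\sum_{l=1}^ks_l\,\xi_l\eta_l^*,\qquad 0\leq s_l\leq\tfrac12.
\]
Thus
\[
2\,|\tr(Y_bH)|\leq\sum_{l=1}^k|\ip{\eta_l}{Y_b\xi_l}|
\leq\norm{Y_b}_{(k)}.
\]
Together with \eqref{eq:averaged}, this proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}[Majorization by the partial trace]\label{thm:main}
Every Hermitian matrix of the form \eqref{eq:M} satisfies
\eqref{eq:intro-herm} for \(1\leq k\leq n\). If moreover \(M\geq0\), then
\[
\uin{\begin{pmatrix}A&X\\X^*&B\end{pmatrix}}\leq\uin{A+B+\sd(X)I}
\]
for every unitarily invariant norm.
\end{theorem}

\begin{proof}
If \(|b|>1\), taking adjoints gives
\[
\norm{X+bX^*+cI}
=|b|\,\norm{X+\bar b^{-1}X^*+\bar b^{-1}\bar cI}.
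\]
So the minimum in \eqref{eq:sd} can be restricted to \(|b|\leq1\), and by
continuity it equals the infimum over \(|b|<1\). Since
\(\norm{Y_b}_{(k)}\leq k\norm Y\), inequality \eqref{eq:intro-herm}
follows from \eqref{eq:herm}.

Now let \(M\geq0\). Discarding the nonnegative terms
\(\lambda_{2n+1-j}(M)\) gives
\[
\norm M_{(k)}\leq\norm{A+B+\sd(X)I}_{(k)}
\]
for \(k\leq n\). The same inequality holds for \(n<k\leq2n\), because
\(\norm M_{(k)}\leq\tr M=\tr(A+B)\). Ky Fan's dominance theorem finishes
the proof.
\end{proof}

The choice \(b=0\) allows the correction to be measured in the given norm
itself.

\begin{corollary}\label{cor:additive}
If \(M\) is a positive completion of \(X\), then
\[
\uin M\leq\uin{A+B}+\uin{X-cI}
\]
for every \(c\in\C\) and every unitarily invariant norm.
\end{corollary}

\begin{proof}
Theorem \ref{thm:herm} with \(b=0\) gives
\(\norm M_{(k)}\leq\norm{A+B}_{(k)}+\norm{X-cI}_{(k)}\) for \(k\leq n\).
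For \(k>n\) this follows from \(\tr M=\tr(A+B)\). Hence the singular
value vector of \(M\) is weakly majorized by the sum of those of \(A+B\)
and \(X-cI\). Apply the symmetric gauge function of the norm.
\end{proof}

\begin{remark}
If \(M\geq0\) and \(c=0\), the correction \(\norm{X+bX^*}\) can also be
obtained from Hiroshima's theorem \cite{Hiroshima}, since
\(M+\norm{X+bX^*}I\) has a positive partial transpose when \(|b|\leq1\).
That argument does not accommodate the parameter \(c\), which is needed
for any bound depending only on the shape of \(W(X)\). In the proof
above, \(c\) disappears because \(Q(z)\) has constant rank.
\end{remark}

\section{The stable elliptical width}

By the elliptical range theorem \cite{Li}, the numerical range of
\(\left(\begin{smallmatrix}\alpha&\zeta\\0&\beta\end{smallmatrix}\right)\)
is an elliptical disk with minor axis of length \(|\zeta|\). Every
two-dimensional compression has this form in some orthonormal basis
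\(v,u\). Consequently,
\begin{equation}\label{eq:pairs}
\delta_2(X)=\max\bigl\{|\ip v{Xu}|:
\norm u=\norm v=1,\ \ip vu=\ip v{X^*u}=0\bigr\}.
\end{equation}

Comparing \eqref{eq:pairs} with \eqref{eq:sd} is an instance of comparing
max--min and min--max problems in matrix approximation. The use of
duality, of direct sums and of normality in the next proof is familiar in
that theory \cite{FLT,LT}, and the rank reduction is standard in
semidefinite programming \cite{Pataki}.

\begin{proposition}\label{prop:stable}
For every \(X\in M_n(\C)\) and every \(r\geq2\),
\begin{equation}\label{eq:chain}
\delta_2(X)\leq\sd(X)=\delta_2(X^{\oplus r})\leq\delta(X).
\end{equation}
Furthermore, \(\delta_2(X)=\sd(X)\) in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X\) is normal;
\item \(X\) is unitarily equivalent to \(Z^{\oplus r}\) for some \(Z\)
and some \(r\geq2\);
\item some minimizer \(X+bX^*+cI\) in \eqref{eq:sd} has a simple largest
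singular value;
\item \(n=2\).
\end{enumerate}
\end{proposition}

\begin{proof}
For \(u,v\) as in \eqref{eq:pairs}, we have
\(\ip v{Xu}=\ip v{(X+bX^*+cI)u}\). Hence \(\delta_2(X)\leq\sd(X)\).
Applying this to \(X^{\oplus r}\) gives
\[
\delta_2(X\oplus X)\leq\delta_2(X^{\oplus r})
\leq\sd(X^{\oplus r})=\sd(X).
\]
Also \(\delta_2(X^{\oplus r})\leq\delta(X)\), since
\(W(X^{\oplus r})=W(X)\). Put \(d=\sd(X)\). If \(d=0\), all the
assertions follow, so assume that \(d>0\).

By the Hahn--Banach theorem, there is \(C\in M_n(\C)\) with
\begin{equation}\label{eq:dual}
\norm C_1=1,\qquad\tr C=\tr(X^*C)=0,\qquad\tr(XC)=d.
\end{equation}
Choose such a \(C\) of minimal rank \(p\), with singular value
decomposition
\[
C=U\rho V^*=\sum_{i=1}^p\rho_i\,u_iv_i^*,
\qquad\rho=\diag(\rho_1,\dots,\rho_p)>0.
\]
For a Hermitian \(G\in M_p(\C)\), the conditions
\[
\tr G=\tr(UGV^*)=\tr(X^*UGV^*)=\tr(XUGV^*)=0
\]
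are seven real linear equations in \(p^2\) real unknowns. If \(p\geq3\),
they have a nonzero solution \(G\). Being traceless, \(G\) has a negative
eigenvalue, so \(\rho+tG\) is positive semidefinite and singular for some
\(t>0\). Then \(U(\rho+tG)V^*\) satisfies \eqref{eq:dual} and has smaller
rank. We conclude that \(p\leq2\).

Define unit vectors in \(\C^n\oplus\C^n\) by
\[
u=\sqrt{\rho_1}\,u_1\oplus\sqrt{\rho_2}\,u_2,
\qquad
v=\sqrt{\rho_1}\,v_1\oplus\sqrt{\rho_2}\,v_2,
\]
where the second components are zero if \(p=1\). For every
\(R\in M_n(\C)\), we have \(\ip v{(R\oplus R)u}=\tr(RC)\). Now
\eqref{eq:pairs} and \eqref{eq:dual} give \(\delta_2(X\oplus X)\geq d\),
and \eqref{eq:chain} is proved.

Cases (b) and (d) follow from \eqref{eq:chain}. In case (a), we may take
\(X\) diagonal. Choose \(x,y\in\C^n\) with \(x_j\bar y_j=C_{jj}\) and
\(|x_j|=|y_j|\) for all \(j\). Then \(\norm x=\norm y\leq1\), and
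\(\ip y{Rx}=\tr(RC)\) for every diagonal \(R\). Normalizing \(x\) and
\(y\) and using \eqref{eq:pairs}, we obtain \(\delta_2(X)\geq d\).

In case (c), let \(Y\) be the minimizer. The identity
\[
d=\tr(YC)=\sum_i\rho_i\ip{v_i}{Yu_i}
\]
forces \(\norm{Yu_i}=d=\norm Y\) for each \(i\). Hence \(p=1\), and the
pair \(u_1,v_1\) shows that \(\delta_2(X)\geq d\).
\end{proof}

\begin{remark}\label{rem:gap}
The first inequality in \eqref{eq:chain} can be strict, as happens in the
analogous problem for GMRES \cite{Toh}. Let
\[
Y=\frac1{10}
\begin{pmatrix}6&0&0&0\\0&-6&4&0\\8&0&0&0\\0&8&3&0\end{pmatrix},
\qquad b=\frac9{25},\qquad X=\frac{Y-bY^*}{1-b^2},
\]
so that \(Y=X+bX^*\). The columns of \(Y\) are orthogonal, with norms
\(1,1,\frac12,0\). For \(E=\Span\{e_1,e_2\}\),
\[
Y_E=\tfrac35\diag(1,-1),\qquad(Y^2)_E=bI+\tfrac8{25}e_2e_1^*.
\]
If \(P_E\) is the projection onto \(E\), then \(C=\frac12P_EY^*\)
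satisfies \eqref{eq:dual} with \(d=1\). Since \(\norm Y=1\), it follows
that \(\sd(X)=1\).

Suppose that a pair in \eqref{eq:pairs} had \(\ip v{Xu}=1\). Then
\(\ip v{Yu}=1\), so \(u=\alpha e_1+\beta e_2\) and \(v=Yu\). The equation
\(\ip vu=0\) gives \(|\alpha|=|\beta|\), whereas \(\ip v{Y^*u}=b\) gives
\(\alpha\bar\beta=0\). This is impossible for a unit vector. Hence
\(\delta_2(X)<1\).
\end{remark}

\section{Exact defect formulas and normal off-diagonal blocks}

The lower bounds come from the lifting construction of Sababheh
\cite[Theorem 3.1]{Sababheh}, applied to \(k\) planes at once.

\begin{lemma}\label{lem:lifting}
If \(X=Z^{\oplus k}\oplus Z'\), where \(Z\) has order at least two and
\(Z'\) may be absent, then \(\Phi_{(k)}(X)\geq k\,\delta_2(Z)\).
\end{lemma}

\begin{proof}
Put \(d=\delta_2(Z)\). By \eqref{eq:pairs}, we can choose an orthonormal
pair \(v_i,u_i\) in the \(i\)-th summand, \(1\leq i\leq k\), such that
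\[
\bigl[\ip{v_i}{Xu_j}\bigr]_{i,j}=dI_k,
\qquad
\bigl[\ip{u_i}{Xv_j}\bigr]_{i,j}=0.
\]
Set
\[
D=\sum_{i=1}^k(v_iv_i^*-u_iu_i^*),\qquad
K=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad
L=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
The eigenspace of \(K\) for its largest eigenvalue \(1\) is spanned by
the vectors \(\binom{v_i}0\) and \(\binom0{u_i}\). The compression of
\(L\) to this space has the eigenvalues \(d\) and \(-d\), each \(k\)
times. The eigenspace for the smallest eigenvalue \(-1\) is spanned by
the vectors \(\binom{u_i}0\) and \(\binom0{v_i}\), and there \(L\)
compresses to zero. First-order perturbation theory for \(K+t^{-1}L\)
gives, as \(t\to\infty\),
\[
\lambda_j(tK+L)=t+d+o(1)\quad(1\leq j\leq k),
\qquad
\lambda_{\min}(tK+L)=-t+o(1).
\]
Hence \(M_t=tK+L-\lambda_{\min}(tK+L)I\) is a positive completion of
\(X\) whose \(k\) largest eigenvalues are \(2t+d+o(1)\). Its partial
trace is \((2t+o(1))I\). Letting \(t\to\infty\) proves the lemma.
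\end{proof}

Let \(\Gamma(X)\) be the least \(\gamma\geq0\) such that
\(\uin M\leq\uin{A+B+\gamma I}\) for all positive completions of \(X\)
and all unitarily invariant norms.

\begin{theorem}[Exact defect formulas]\label{thm:exact}
Let \(X\in M_n(\C)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all \(k\geq1\) and \(r\geq2k\),
\[
\Phi_{(k)}(X^{\oplus r})=k\,\sd(X).
\]
\item For all \(r\geq2\),
\[
\delta_2(X)\leq\Gamma(X)\leq\Gamma(X^{\oplus r})=\sd(X).
\]
\item In each of the cases \textup{(a)--(d)} of Proposition
\ref{prop:stable},
\[
\Gamma(X)=\delta_2(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since \(\sd(X^{\oplus r})=\sd(X)\), Theorem \ref{thm:main} gives
\(\Phi_{(k)}(X^{\oplus r})\leq k\sd(X)\). The opposite inequality follows
from Lemma \ref{lem:lifting} with \(Z=X\oplus X\), together with
\eqref{eq:chain}. This proves (i).

Lemma \ref{lem:lifting} with \(k=1\) and Theorem \ref{thm:main} show that
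\[
\delta_2(X)\leq\Phi_{(1)}(X)\leq\Gamma(X)\leq\sd(X).
\]
Apply this to \(X\) and to \(X^{\oplus r}\). Assertions (ii) and (iii)
then follow from Proposition \ref{prop:stable}.
\end{proof}

We can now give the best bound that uses only a convex set containing the
numerical range.

\begin{corollary}\label{cor:indiameter}
Let \(\Lambda\subset\C\) be compact and convex, with indiameter
\(\delta\). If \(W(X)\subset\Lambda\), then every positive completion of
\(X\) satisfies
\[
\uin M\leq\uin{A+B+\delta I}
\]
for all unitarily invariant norms. No smaller nonnegative constant is
valid for all such \(X\).
\end{corollary}

\begin{proof}
The inequality follows from Theorem \ref{thm:main} and \eqref{eq:chain}.
If \(a\) is the center of a largest disk in \(\Lambda\), then
\(X=\left(\begin{smallmatrix}a&\delta\\0&a\end{smallmatrix}\right)\) has
that disk as its numerical range, and \(\Gamma(X)=\delta\).
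\end{proof}

For a normal block, the optimal correction is the error in a scalar
Chebyshev approximation problem on the spectrum.

\begin{corollary}[Normal off-diagonal blocks]\label{cor:normal}
If \(N\in M_n(\C)\) is normal, then
\[
\Gamma(N)=\delta_2(N)
=\min_{b,c\in\C}\ \max_{\lambda\in\spec(N)}|\lambda+b\bar\lambda+c|.
\]
In particular, if \(\spec(N)\) lies in a disk of radius \(r\), then every
positive completion of \(N\) satisfies
\begin{equation}\label{eq:radius}
\uin M\leq\uin{A+B+rI}
\end{equation}
for all unitarily invariant norms.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:exact}(iii) and Proposition \ref{prop:stable}, and
diagonalize \(N\) in \eqref{eq:sd}. For \eqref{eq:radius}, take \(b=0\)
and let \(-c\) be the center of the disk.
\end{proof}

\begin{remark}
For the operator norm, \eqref{eq:radius} is due to Bourin and Lee
\cite{BL}, and its sharpness was shown in \cite{AL,Sababheh}. Suppose
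that \(\spec(N)\) consists of the \(q\)-th roots of unity, \(q\geq3\).
The mean of \(|\lambda+b\bar\lambda+c|^2\) over the spectrum is
\(1+|b|^2+|c|^2\), so \(\Gamma(N)=1\). By contrast, both \(\omega(N)\)
and \(\delta(N)\) tend to \(2\) as \(q\to\infty\).
\end{remark}

\section{An arbitrary number of blocks}

Part (ii) of Lemma \ref{lem:hankel} allows the circle to be replaced by a
torus. For two blocks, the next theorem gives the correction
\(\norm{X-cI}\).

\begin{theorem}\label{thm:many}
Let \(M=[X_{ij}]_{i,j=1}^m\geq0\), with \(m\geq2\) and
\(X_{ij}\in M_n(\C)\). Suppose that there are scalars \(c_{ij}\) and
\(R\geq0\) such that
\[
\Bigl\|\sum_{i:\,i\neq j}z_i(X_{ij}-c_{ij}I)\Bigr\|\leq R
\qquad(1\leq j\leq m,\ z\in\T^m).
\]
Then, for every unitarily invariant norm,
\[
\uin M\leq\uin{X_{11}+\cdots+X_{mm}+\sqrt{m-1}\,R\,I}.
\]
The factor \(\sqrt{m-1}\) is optimal for every \(m\).
\end{theorem}

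\begin{proof}
Put \(\Delta=X_{11}+\cdots+X_{mm}\). As in Section 3, it suffices to show
that
\begin{equation}\label{eq:many-goal}
\tr(\Psi^*M\Psi)\leq\norm\Delta_{(k)}+k\sqrt{m-1}\,R
\end{equation}
for \(k\leq n\) and every isometry \(\Psi:\C^k\to\C^{mn}\). Let
\(U_1,\dots,U_m\) be the blocks of \(\Psi\). By density, we may assume
that \(U_1\) is injective. Then \(F(z)=\sum_iz_iU_i\) has a
\(k\times k\) minor that is a nonzero polynomial, so \(F(z)\) is
injective for almost every \(z\in\T^m\). Let \(Q(z)\) be the projection
onto its range. Unmarked integrals below are taken over \(\T^m\) with
respect to the product measure. Define
\[
Z_j=\int_\T\bar z_jQ(z)\,d\mu(z_j),
\]
which is a function of the variables other than \(z_j\). We claim that
\begin{equation}\label{eq:claim}
\sum_{j=1}^m\int\norm{Z_j}_1\leq k\sqrt{m-1}.
\end{equation}

Suppose first that \(F\) is injective on all of \(\T^m\). In the variable
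\(z_j\) it is a pencil, and \(Z_j\) is the corner block of the associated
Hankel matrix. Lemma \ref{lem:hankel}(ii) gives
\[
\norm{Z_j}_1\leq\sqrt{\kappa_j(k-\kappa_j)},
\qquad
\kappa_j=\int_\T z_j\tr(F^\dagger U_j)\,d\mu(z_j)\in[0,k].
\]
Moreover, \(\sum_j\int\kappa_j=\int\tr(F^\dagger F)=k\). By the
Cauchy--Schwarz inequality, the left side of \eqref{eq:claim} is at most
\(\sqrt{k(mk-k)}\), as claimed. In general, apply this to
\(\binom{F(z)}{\varepsilon z_1I_k}\), which is injective everywhere on
\(\T^m\). As \(\varepsilon\to0\), its range projection tends to
\(Q(z)\oplus0\) almost everywhere. Dominated convergence then gives
\eqref{eq:claim}.

Let \(J(z)\) be the block column with entries
\(\bar z_1I,\dots,\bar z_mI\), so that \(J^*\Psi=F\) and
\(\int JJ^*=I\). The matrix \(T=\int JQJ^*\) is positive semidefinite and
satisfies \(T\Psi=\Psi\). Hence \(T\geq\Psi\Psi^*\), and
\[
\tr(\Psi^*M\Psi)\leq\tr(MT)
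=\int\tr(\Delta Q)+\sum_{i\neq j}\int z_i\bar z_j\tr(X_{ij}Q).
\]
The first integral is at most \(\norm\Delta_{(k)}\). Since \(\tr Q=k\)
almost everywhere, we may replace \(X_{ij}\) by \(X_{ij}-c_{ij}I\) in the
remaining sum. That sum therefore equals
\[
\sum_{j=1}^m\int\tr\Bigl(\sum_{i:\,i\neq j}z_i(X_{ij}-c_{ij}I)\,Z_j\Bigr),
\]
whose modulus is at most \(Rk\sqrt{m-1}\) by \eqref{eq:claim}. This
proves \eqref{eq:many-goal}.

For optimality, take \(n=m\), \(X_{ij}=e_ie_j^*\) and \(c_{ij}=0\). Then
\(M\geq0\), \(\norm M=m\), \(\Delta=I\), and we may take
\(R=\sqrt{m-1}\). Equality holds for the operator norm.
\end{proof}

\section{Concluding remarks}

The identity
\[
\Gamma(X\oplus X)=\delta_2(X\oplus X)
=\operatorname{dist}\bigl(X,\Span\{I,X^*\}\bigr)
\]
shows that, once the off-diagonal block is doubled, the correction needed
for the largest eigenvalue already suffices for every unitarily invariant
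norm. The reason is the rank bound in Lemma \ref{lem:hankel}. A space of
\(k\) eigenvectors produces at most \(k\) nonzero Hankel singular values,
and each of them costs at most \(\sd(X)\).

One case is not settled here. When \(\delta_2(X)<\sd(X)\), as in Remark
\ref{rem:gap}, our results give only
\[
\delta_2(X)\leq\Gamma(X)\leq\sd(X)
\]
for the undoubled block. By Proposition \ref{prop:stable}, this can
happen only for a nonnormal \(X\) such that every minimizer in
\eqref{eq:sd} has a multiple largest singular value. We do not know
whether \(\Gamma(X)=\delta_2(X)\) for these matrices as well.

\end{document}
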